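\documentclass[12pt,oneside]{amsproc}
\usepackage{amsfonts,amssymb,amsmath}

\DeclareMathOperator{\st}{st}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\ko}{\Bbbk}
\newcommand{\dd}{\partial}
\newcommand{\minel}{\hat{0}}
\newcommand{\E}[1]{(E_{#1})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\loc}{\mathcal{U}}
\newcommand{\Pih}{\widehat{\Pi}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[stmcounter]{Theorem}
\newtheorem{lemma}[stmcounter]{Lemma}
\newtheorem{cor}[stmcounter]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}
\newtheorem{con}[stmcounter]{Construction}
\newtheorem{rem}[stmcounter]{Remark}

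\begin{document}

\title[Torus actions and induction on facets]{Locally standard torus actions and induction on facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 55R20; Secondary 55N30, 55U30}
\keywords{locally standard action, orbit type filtration, manifold with corners, simplicial poset, Zeeman--McCrory spectral sequence}

\begin{abstract}
A manifold $X$ with a locally standard torus action is obtained from a principal torus bundle $Y$ by collapsing one circle subgroup over each facet of the orbit space. Suppose that the orbit space is orientable and its proper faces are acyclic. Ayzenberg proved that the induced map $\E{Y}^2_{p,q}\to\E{X}^2_{p,q}$ of the spectral sequences of face filtrations is bijective for $q<p$ and injective for $q=p$. He deduced this from a duality between a sheaf and a cosheaf on the dual simplicial poset. We give a direct proof by collapsing the circles one at a time. It consists of one short exact sequence and an induction, and involves neither sheaves nor the dual poset. We also give a short independent derivation of the duality and of the spectral sequence which extends it to all pure simplicial posets.
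\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Let the compact torus $T=T^n$ act on a closed connected manifold $X$ of dimension $2n$. One calls the action locally standard when, up to automorphisms of $T$, it looks locally like the coordinatewise action on $\Co^n$. In this case $Q=X/T$ is a manifold with corners. By a theorem of Yoshida \cite{Yo}, one recovers $X$ from a principal $T$-bundle $Y\to Q$ by collapsing the orbits of a certain circle subgroup over each facet of $Q$.

The cohomology of $X$ was computed by Davis and Januszkiewicz \cite{DJ} when $Q$ is a simple polytope, and by Masuda and Panov \cite{MasPan} when all faces of $Q$, including $Q$ itself, are acyclic. Ayzenberg \cite{Ay0,Ay1} considered the case when $Q$ is orientable and only its proper faces are acyclic. The dimension of faces filters both $Y$ and $X$, and the quotient map $f\colon Y\to X$ induces a map of spectral sequences
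\begin{equation}\label{eqIntroMap}
f^2_*\colon \E{Y}^2_{p,q}\to\E{X}^2_{p,q}.
\end{equation}
The main topological theorem of \cite{Ay1} says that this map is bijective for $q<p$ and injective for $q=p$. The computation of Betti numbers in \cite{Ay2} rests on it.

The proof in \cite{Ay1} has several stages. First $Q$ is compared with the cone over its dual poset $S_Q$, to show that $S_Q$ is a homology manifold. Then the kernel of $f^1_*$ is written as the cochain complex of a sheaf $\I$ on $S_Q$. The required vanishing of its cohomology comes from a duality
\begin{equation}\label{eqIntroDual}
H^{n-1-p}(S_Q;\I)\cong H_p(S_Q;\Pih)
\end{equation}
with a certain cosheaf $\Pih$. This duality, in turn, is proved by means of a Taylor-type resolution, both spectral sequences of a double complex, and a third spectral sequence on the barycentric subdivision. The earlier account \cite{Ay0} also goes through this duality, and we know of no published proof that avoids it.

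In this paper we prove the theorem (Theorem \ref{thmToric}) without any of these stages. We collapse the circles one after another. At the $j$-th step the first page loses a subcomplex, and this subcomplex is a complex of the same kind built on the facet $F_j$, moved up by one row. Since the faces are acyclic, induction shows that a complex of this kind has no homology below the diagonal. So no step changes the second page below the diagonal. After the standard description of the first pages, this is the whole proof.

The statement in the preprint \cite[Theorem 5.2]{Ay1} also lists $p=q=n$ among the positions where \eqref{eqIntroMap} is bijective. This clause is a slip: it fails already for the rotation of $S^2$. It is true on the first page, and we prove it in that form (see Remark \ref{remCorner}).

The duality \eqref{eqIntroDual} is a special case of the main homological result of \cite{Ay1}, a spectral sequence defined for every pure simplicial poset. Although it is no longer needed for torus actions, we reprove it in full generality (Theorem \ref{thmSpecSeq}). Here one complex suffices, and the cohomology of a simplex relative to a face takes the place of the resolution.

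Both arguments have classical models. Our exact sequence \eqref{eqStep} is patterned on the residue sequence for logarithmic forms \cite[\S2]{EV} and on the deletion--restriction sequence for arrangements \cite[Ch.~3]{OT}. For simple lattice polytopes, vanishing as in Lemma \ref{lemmaVanish} is familiar in tropical homology; see \cite[Proposition 3.9]{Ch}. The complex used for Theorem \ref{thmSpecSeq} is Zeeman's dihomology complex \cite{Ze,McC} with coefficients. Chenal \cite{Ch} uses such complexes to prove a general Poincar\'e--Lefschetz theorem for cosheaves, and Ayzenberg himself notes in \cite{Ay0} that \eqref{eqIntroDual} can be derived from cellular Verdier duality \cite{Curry}. So in that part we claim only a shorter proof, not a new method. None of these results is used below.

The text is arranged as follows. Section \ref{SecActions} fixes the notation for torus actions and states Theorem \ref{thmToric}, which is proved in Section \ref{SecProofToric}. Section \ref{SecSheaves} defines $\I$ and $\Pih$ and states Theorem \ref{thmSpecSeq}, which is proved in Section \ref{SecProofSheaves}. The two halves do not depend on each other. Throughout, the coefficient ring $\ko$ is $\Zo$ or a field.

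\section{Locally standard actions and their filtrations}\label{SecActions}

\subsection{Faces and characteristic functions}

Let $Q$ be a compact connected $n$-dimensional manifold with corners, with facets $F_1,\ldots,F_m$. We assume that $Q$ is \emph{nice}, as orbit spaces of locally standard actions are: a face of codimension $k$ is a connected component of an intersection of $k$ facets and lies in no other facet. The faces other than $Q$ are called \emph{proper}. A face $F$ is a compact manifold whose boundary $\dd F$ is the union of the smaller faces in it, and each $F\cap F_j$ is a disjoint union of proper faces, possibly empty. If $Q$ is orientable, then so are all faces, because a facet of $F$ has codimension zero in $\dd F$.

A \emph{characteristic function} assigns a circle subgroup $\lambda_j\subset T$ to each facet $F_j$ so that, for each face $F$, the multiplication map $\prod_{F_j\supseteq F}\lambda_j\to T$ is injective. Its image is denoted by $T_F$; in particular $T_Q$ is trivial.

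Let $\Lambda=\bigoplus_q\Lambda^q$ be the homology of $T$ with the Pontryagin product. It is the exterior algebra on $H_1(T)$. Let $\omega_j\in H_1(T)$ be a fundamental class of $\lambda_j$. Every subtorus is a direct factor of $T$. Hence for each face $F$ the classes $\omega_j$ with $F_j\supseteq F$ are part of a basis of $H_1(T)$, and the projection $T\to T/T_F$ identifies
\begin{equation}\label{eqQuotTorus}
H_*(T/T_F)=\Lambda/(\omega_j\mid F_j\supseteq F).
\end{equation}

\subsection{Model spaces and spectral sequences}

\begin{con}\label{conModel}
Let $\rho\colon Y\to Q$ be a principal $T$-bundle. For every face $F$, collapse to a point each $T_F$-orbit lying over the interior of $F$. Denote the quotient map by $f\colon Y\to X$.
\end{con}

Up to equivariant homeomorphism, all manifolds with locally standard action arise in this way \cite{Yo}, so we take Construction \ref{conModel} as the definition of $X$.

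Let $Q_p$ be the union of faces of dimension at most $p$, and put $Y_p=\rho^{-1}(Q_p)$ and $X_p=f(Y_p)$. The spaces $X_p$ form the orbit type filtration of $X$. We get homological spectral sequences with first pages
\[
\E{Y}^1_{p,q}=H_{p+q}(Y_p,Y_{p-1}),\qquad \E{X}^1_{p,q}=H_{p+q}(X_p,X_{p-1}),
\]
and maps $f^r_*$ between them. Omitting the last term of each filtration gives the spectral sequences of $\dd Y=Y_{n-1}$ and $\dd X=X_{n-1}$.

\begin{thm}[Ayzenberg]\label{thmToric}
Suppose that $Q$ is orientable and every proper face of $Q$ is $\ko$-acyclic. Then the maps
\[
f^2_*\colon\E{Y}^2_{p,q}\to\E{X}^2_{p,q}\quad\text{and}\quad f^2_*\colon\E{\dd Y}^2_{p,q}\to\E{\dd X}^2_{p,q}
\]
are bijective for $q<p$ and injective for $q=p$. Moreover, $f^1_*\colon\E{Y}^1_{n,q}\to\E{X}^1_{n,q}$ is bijective for all $q$.
\end{thm}

\begin{rem}\label{remCorner}
At $p=q=n$ the map of second pages need not be surjective. Let the circle rotate $X=S^2$, so that $n=1$, $Q=[0,1]$ and $Y=[0,1]\times S^1$. Both spectral sequences have two columns, and
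\[
\E{Y}^2_{1,1}=H_2(Y)=0,\qquad \E{X}^2_{1,1}=H_2(S^2)=\ko.
\]
The sequel \cite{Ay2} uses the clause $p=q=n$ for a modified page, made of the second page for the boundary in the columns $p<n$ and the first page in the column $p=n$. That version is contained in Theorem \ref{thmToric}.
\end{rem}

\section{Proof of Theorem \ref{thmToric}}\label{SecProofToric}

\subsection{The first pages}

Let $F$ be a proper face of dimension $p$. Poincar\'e--Lefschetz duality gives $H_a(F,\dd F)\cong H^{p-a}(F)$. This group vanishes for $a\neq p$, and $c_F=H_p(F,\dd F)$ is free of rank one. Thus proper faces behave homologically like cells. If $Z$ is a union of proper faces, the usual proof for cellular homology shows that the complex
\[
C_p(Z)=H_p(Z\cap Q_p,Z\cap Q_{p-1})=\bigoplus_{F\subseteq Z,\ \dim F=p}c_F,
\]
with the boundary maps $\dd$ of triples, computes $H_*(Z)$.

\begin{lemma}\label{lemmaFirstPage}
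In the columns $p<n$ we have $\E{Y}^1_{p,q}=C_p(\dd Q)\otimes\Lambda^q$ and $d^1=\dd\otimes1$. The map $f^1_*$ is surjective, and its kernel is
\[
\bigoplus_{F\neq Q}c_F\otimes(\omega_j\mid F_j\supseteq F).
\]
In particular, $f^1_*$ is bijective in the column $p=n$.
\end{lemma}

\begin{proof}
Put $Y_F=\rho^{-1}(F)$. The space $Y_p$ is obtained from $Y_{p-1}$ by attaching the manifolds $Y_F$, $\dim F=p$, along their boundaries. Likewise, $X_p$ is obtained from $X_{p-1}$ by attaching the manifolds $Y_F/T_F$. By excision, $f^1_*$ is the direct sum of the maps
\begin{equation}\label{eqFaceMap}
H_*(Y_F,\dd Y_F)\to H_*(Y_F/T_F,\dd Y_F/T_F).
\end{equation}
For $F=Q$ this map is the identity.

Let $F$ be a proper face of dimension $p$, and let $P\to F$ be a principal bundle whose group is a torus $K$. As $K$ is connected, the Serre spectral sequence of $(P,\dd P)$ has untwisted coefficients. Its second page $H_a(F,\dd F)\otimes H_b(K)$ lies in the single column $a=p$. Therefore
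\[
H_{p+q}(P,\dd P)\cong c_F\otimes H_q(K),
\]
and for $q=0$ this isomorphism is induced by the bundle projection. It is natural for fibrewise maps over $F$. Applying this to the action $P\times K\to P$, we see that it is $H_*(K)$-linear. Applying it to $Y_F\to Y_F/T_F$, we see that \eqref{eqFaceMap} is the projection $c_F\otimes\Lambda\to c_F\otimes H_*(T/T_F)$. Now \eqref{eqQuotTorus} gives the claims on $f^1_*$.

Finally, in the columns $p<n$ the map $\rho_*$ identifies the row $q=0$ with the complex $C(\dd Q)$. The differential $d^1$ commutes with the right action of $\Lambda$, since the filtration is $T$-invariant. So $d^1=\dd\otimes1$.
\end{proof}

\subsection{Collapsing one circle at a time}

For a face $G$ and $0\leqslant j\leqslant m$ put
\[
\Lambda_j(G)=\Lambda/(\omega_i\mid i\leqslant j,\ F_i\supseteq G).
\]
For a union $Z$ of proper faces put
\[
R_j(Z)=\bigoplus_{G\subseteq Z}c_G\otimes\Lambda_j(G).
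\]
The ideals grow when $G$ shrinks, so $R_j(Z)$ is the quotient of $C(Z)\otimes\Lambda$ by a subcomplex. For $Z=\dd Q$ this subcomplex lies in $\E{Y}^1$, and we let $R_j(Q)$ be the quotient of $\E{Y}^1$ by it. Thus $R_j(Q)$ consists of $R_j(\dd Q)$ and the unchanged column $\E{Y}^1_{n,*}$. By Lemma \ref{lemmaFirstPage}, $f^1_*$ is the composite of the projections
\begin{equation}\label{eqTower}
\E{Y}^1=R_0(Q)\to R_1(Q)\to\cdots\to R_m(Q)=\E{X}^1,
\end{equation}
and the same holds for $\dd Y$, $\dd Q$, $\dd X$. We write $R^q_j(Z)$ for the $q$-th row. It is a chain complex, graded by the dimension $p$ of faces.

\begin{lemma}\label{lemmaStep}
Let $Z$ be $Q$ or a union of proper faces, and let $1\leqslant j\leqslant m$. For every $q$ there is an exact sequence of chain complexes
\begin{equation}\label{eqStep}
0\longrightarrow R^{q-1}_j(Z\cap F_j)\xrightarrow{\ \omega_j\ }R^q_{j-1}(Z)\longrightarrow R^q_j(Z)\longrightarrow0.
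\end{equation}
\end{lemma}

\begin{proof}
The first map is induced by $c\otimes a\mapsto c\otimes\omega_ja$. It is well defined because $\omega_j^2=0$, and it commutes with $\dd\otimes1$. We check exactness on the summand of each face $G\subseteq Z$. If $G\not\subseteq F_j$, there is no left term and the right map is the identity. If $G\subseteq F_j$, then $A=\Lambda_{j-1}(G)$ is an exterior algebra with $\omega_j$ among its free generators, and $\Lambda_j(G)=A/\omega_jA$. The sequence
\[
0\to A/\omega_jA\xrightarrow{\ \omega_j\ }A\to A/\omega_jA\to0
\]
is exact, as one sees on monomials.
\end{proof}

\begin{lemma}\label{lemmaVanish}
If $F$ is a proper face, then $H_p(R^q_j(F))=0$ for all $p>q$ and all $j$.
\end{lemma}

\begin{proof}
For $q<0$ the complex is zero. For $j=0$ and $p>q\geqslant0$ the group is $H_p(F)\otimes\Lambda^q$, which vanishes since $F$ is acyclic. For $j\geqslant1$ and $q\geqslant0$ we use induction on $j+q$, for all proper faces at once. Sequence \eqref{eqStep} gives the exact sequence
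\[
H_p(R^q_{j-1}(F))\to H_p(R^q_j(F))\to H_{p-1}(R^{q-1}_j(F\cap F_j)).
\]
Since $F\cap F_j$ is a disjoint union of proper faces, both outer groups vanish by the induction hypothesis.
\end{proof}

Now take $Z=Q$ or $Z=\dd Q$ in \eqref{eqStep}. Then $Z\cap F_j=F_j$, and we obtain the exact sequence
\[
H_p(R^{q-1}_j(F_j))\to H_p(R^q_{j-1}(Z))\to H_p(R^q_j(Z))\to H_{p-1}(R^{q-1}_j(F_j)).
\]
By Lemma \ref{lemmaVanish}, the left group vanishes for $p\geqslant q$ and the right one for $p>q$. So each arrow of \eqref{eqTower} induces in homology a bijection for $p>q$ and an injection for $p=q$. The same is then true of the composite $f^2_*$, both for $Y$ and for $\dd Y$. The claim on the column $p=n$ is part of Lemma \ref{lemmaFirstPage}. Theorem \ref{thmToric} is proved.\qed

\section{Sheaves of ideals over simplicial posets}\label{SecSheaves}

\subsection{Sheaves and cosheaves}

Let $S$ be a finite \emph{simplicial poset}: it has a least element $\minel$, and each interval $[\minel,I]$ is a boolean lattice. The rank of this lattice is denoted by $|I|$, and $\dim I=|I|-1$. By \emph{simplices} we mean the elements other than $\minel$; those of rank one are \emph{vertices}. We assume that $S$ is pure of dimension $n-1$, that is, all maximal simplices have rank $n$.

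Write $I<_1J$ if $I<J$ and $|J|=|I|+1$. Orient all simplices, the vertices positively, and let $[J:I]=\pm1$ be the incidence numbers. They satisfy
\begin{equation}\label{eqSigns}
\sum_{I<_1L<_1J}[J:L][L:I]=0\qquad\text{whenever } I<J,\ |J|=|I|+2.
\end{equation}

A \emph{sheaf} $\A$ on $S$ is a covariant functor from the poset of simplices to $\ko$-modules. We write $a|_J$ for the image of $a\in\A(I)$ in $\A(J)$. The cohomology $H^*(S;\A)$ is that of the complex
\[
C^t(S;\A)=\bigoplus_{\dim I=t}\A(I),\qquad \delta a=\sum_{I<_1J}[J:I]\,a|_J\quad(a\in\A(I)).
\]
A \emph{cosheaf} is a contravariant functor; its chain complex and homology are defined dually. Tensor products of sheaves are taken valuewise.

\subsection{Local homology and dual faces}

Let $\st I=\{J\mid J\geqslant I\}$. The \emph{local homology sheaves} are $\loc_t(I)=H_t(S,S\setminus\st I)$, with the restriction maps induced by inclusions of pairs. The poset $S$ is \emph{Buchsbaum} if $\loc_t=0$ for $t\neq n-1$. It is an \emph{orientable homology manifold} if, in addition, $\loc_{n-1}$ is isomorphic to the constant sheaf $\ko$.

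Let $S'$ be the barycentric subdivision, whose simplices are the chains $I_0<\cdots<I_r$ of simplices of $S$. The \emph{dual face} $G_I\subset S'$ consists of the chains with $I_0\geqslant I$, and $\dd G_I$ of those with $I_0>I$. The \emph{structure sheaves} of \cite{Ay1} are
\[
\hh_k(I)=H_{k+n-|I|}(G_I,\dd G_I).
\]
For $I<_1I'$ the restriction map is $[I':I]\,m_{I,I'}$, where $m_{I,I'}$ takes the boundary of a relative cycle and keeps the chains starting with $I'$. We shall see in Lemma \ref{lemmaLocal} that this defines a sheaf isomorphic to $\loc_{n-1+k}$.

\subsection{Exterior algebras and the duality}

Let $\V$ be a sheaf of free modules of finite rank which is locally constant, meaning that its restriction maps are isomorphisms. Let $\La=\Lambda[\V]$ be the sheaf of its exterior algebras.

\begin{defin}
A \emph{homological characteristic function} is a choice of $\omega_i\in\V(i)$ for each vertex $i$ such that, for each simplex $I$, the vectors $\omega_i|_I$, $i\leqslant I$, are part of a basis of $\V(I)$.
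\end{defin}

\begin{con}
Given such a function, consider two graded ideals of $\La(I)$:
\[
\I(I)=(\omega_i|_I\mid i\leqslant I),\qquad \Pih(I)=\Bigl(\,\bigwedge_{i\leqslant I}\omega_i|_I\Bigr).
\]
The restriction maps of $\La$ make $\I$ a sheaf, and their inverses make $\Pih$ a cosheaf. The parts of exterior degree $q$ are denoted by $\I^{(q)}$ and $\Pih^{(q)}$.
\end{con}

\begin{thm}[Ayzenberg]\label{thmSpecSeq}
For every pure simplicial poset $S$ of dimension $n-1$ with a homological characteristic function there is a spectral sequence
\[
E^2_{s,k}\cong H^{n-1-s}(S;\hh_k\otimes\I)\cong H^{n-1-s}(S;\loc_{n-1+k}\otimes\I)\ \Longrightarrow\ H_{s+k}(S;\Pih),
\]
with differentials $d^r\colon E^r_{s,k}\to E^r_{s-r,k+r-1}$. It preserves the exterior degree.
\end{thm}

\begin{cor}
If $S$ is Buchsbaum, then $H^t(S;\hh_0\otimes\I^{(q)})\cong H_{n-1-t}(S;\Pih^{(q)})$, and this group vanishes for $t\leqslant n-1-q$. For an orientable homology manifold the factor $\hh_0$ may be omitted.
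\end{cor}

\begin{proof}
Only the row $k=0$ can be nonzero, and $\Pih^{(q)}(J)=0$ for $\dim J\geqslant q$.
\end{proof}

\section{Proof of Theorem \ref{thmSpecSeq}}\label{SecProofSheaves}

For simplices $I\leqslant J$, the chains in the boolean interval $[I,J]$ triangulate a cube of dimension $r=|J|-|I|$. These cubes form a cell decomposition of $S'$, in which $G_I$ and $\dd G_I$ are subcomplexes. We orient the cubes by the simplicial chains
\[
\square_{I,J}=\sum_{I=I_0<_1\cdots<_1I_r=J}[I_1:I_0]\cdots[I_r:I_{r-1}]\,(I_0<\cdots<I_r).
\]
In the boundary of this sum the terms omitting an inner $I_t$ cancel by \eqref{eqSigns}. What remains is
\begin{equation}\label{eqCube}
\dd\,\square_{I,J}=\sum_{I<_1I'\leqslant J}[I':I]\,\square_{I',J}+(-1)^{|J|-|I|}\sum_{I\leqslant J'<_1J}[J:J']\,\square_{I,J'}.
\end{equation}

\begin{lemma}\label{lemmaLocal}
The assignment $\square_{I,J}\mapsto J$ induces an isomorphism $\hh_k\cong\loc_{n-1+k}$.
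\end{lemma}

\begin{proof}
The cellular complex of $(G_I,\dd G_I)$ has the basis $\square_{I,J}$, $J\geqslant I$, and its differential is the second sum in \eqref{eqCube}. So the assignment identifies it with the chain complex of $(S,S\setminus\st I)$, up to a shift by $\dim I$ and a sign of the differential which depends only on the degree. By the first sum in \eqref{eqCube}, the map $[I':I]\,m_{I,I'}$ sends $\square_{I,J}$ to $\square_{I',J}$ if $J\geqslant I'$, and to zero otherwise. This is the restriction map of $\loc_*$.
\end{proof}

Consider the cubical chains with coefficients in $\I$:
\[
D=\bigoplus_{I\leqslant J}\square_{I,J}\otimes\I(I),\qquad \deg\square_{I,J}=|J|-|I|.
\]
The differential $d=d'+d''$ is given by the two sums in \eqref{eqCube}:
\begin{align*}
d'(\square_{I,J}\otimes a)&=\sum_{I<_1I'\leqslant J}[I':I]\,\square_{I',J}\otimes a|_{I'},\\
d''(\square_{I,J}\otimes a)&=(-1)^{|J|-|I|}\sum_{I\leqslant J'<_1J}[J:J']\,\square_{I,J'}\otimes a.
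\end{align*}
These maps anticommute, have square zero by \eqref{eqSigns}, and preserve the exterior degree.

\begin{lemma}\label{lemmaTotal}
$H_*(D)\cong H_*(S;\Pih)$, and the isomorphism preserves the exterior degree.
\end{lemma}

\begin{proof}
Fix a simplex $J$, and identify all $\La(I)$, $I\leqslant J$, with $\La(J)$. The complex $D_J=(\bigoplus_{I\leqslant J}\square_{I,J}\otimes\I(I),d')$ is the cochain complex of the closed simplex $\Delta_J$ with coefficients in $\I$. Extend the vectors $\omega_i$, $i\leqslant J$, to a basis of $\V(J)$. Then $D_J$ splits into summands indexed by the exterior monomials $e$ in this basis.

Let $B\subseteq\Delta_J$ be the face spanned by the vertices $i$ for which $\omega_i$ does not occur in $e$. We have $e\in\I(I)$ exactly when $I$ is not contained in $B$. So the summand of $e$ is the relative cochain complex $C^*(\Delta_J,B;\ko)$. It is acyclic if $B\neq\varnothing$. If $B=\varnothing$, that is, if $e\in\Pih(J)$, its cohomology consists of the constant $0$-cochains. Hence the map
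\[
\iota\colon\Pih(J)\to D_J,\qquad \iota(a)=(-1)^{t(t+1)/2}\sum_{i\leqslant J}\square_{i,J}\otimes a,\qquad t=\dim J,
\]
takes values in $d'$-cycles and identifies $\Pih(J)$ with the whole homology of $D_J$.

The formula for $d''$ shows that these maps together form a chain map $\iota\colon C_*(S;\Pih)\to D$. Filter both complexes by $\dim J$. We have just shown that $\iota$ is a quasi-isomorphism on the graded pieces, so it is a quasi-isomorphism by the five lemma.
\end{proof}

Now filter $D$ by $s=n-|I|$. The map $d''$ preserves $s$, and $d'$ lowers it by one. Since the modules $\I(I)$ are free, the spectral sequence of this finite filtration has
\[
E^1_{s,k}=\bigoplus_{|I|=n-s}H_{s+k}(G_I,\dd G_I)\otimes\I(I)=C^{n-1-s}(S;\hh_k\otimes\I).
\]
Its first differential is induced by $d'$. It sends $x\otimes a$ to $\sum_{I<_1I'}m_{I,I'}(x)\otimes a|_{I'}$, which is the coboundary in $\hh_k\otimes\I$. Thus $E^2_{s,k}\cong H^{n-1-s}(S;\hh_k\otimes\I)$. Lemma \ref{lemmaLocal} gives the other form of this page, and Lemma \ref{lemmaTotal} identifies the limit. Theorem \ref{thmSpecSeq} is proved.\qed

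\begin{thebibliography}{99}

\bibitem{Ay0} A.~Ayzenberg, \emph{Homology of torus spaces with acyclic proper faces of the orbit space}, arXiv:1405.4672.

\bibitem{Ay1} A.~Ayzenberg, \emph{Locally standard torus actions and sheaves over Buchsbaum posets}, arXiv:1501.04768; journal version in Sb. Math. 208:9 (2017), 1261--1281. Our numbering and comments refer to the preprint of January 2015.

\bibitem{Ay2} A.~Ayzenberg, \emph{Locally standard torus actions and $h'$-vectors of simplicial posets}, arXiv:1501.07016.

\bibitem{Ch} J.~Chenal, \emph{A Poincar\'e--Lefschetz theorem for cellular cosheaves and an application to the tropical homology of orbifold toric varieties}, Ann. H. Lebesgue 8 (2025), 277--327; arXiv:2308.08548.

\bibitem{Curry} J.~Curry, \emph{Sheaves, cosheaves and applications}, arXiv:1303.3255.

\bibitem{DJ} M.~Davis, T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62:2 (1991), 417--451.

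\bibitem{EV} H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{MasPan} M.~Masuda, T.~Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. 43 (2006), 711--746.

\bibitem{McC} C.~McCrory, \emph{Zeeman's filtration of homology}, Trans. Amer. Math. Soc. 250 (1979), 147--166.

\bibitem{OT} P.~Orlik, H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{Yo} T.~Yoshida, \emph{Local torus actions modeled on the standard representation}, Adv. Math. 227 (2011), 1914--1955.

\bibitem{Ze} E.~C.~Zeeman, \emph{Dihomology III. A generalization of the Poincar\'e duality for manifolds}, Proc. London Math. Soc. (3) 13 (1963), 155--183.

\end{thebibliography}

\end{document}
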